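\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}

\begin{document}

\begin{center}
{\Large\bf Exact Islands on Critical Branes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct black funnels on an asymptotically flat Randall-Sundrum II brane, as exact time-symmetric initial data, in every brane dimension $d\geq4$. The bulk is pure Einstein gravity and the brane carries only its critical tension. The graviton is therefore massless, and there is no external bath. We solve the Ryu-Takayanagi problem for the radiation in these geometries, with no symmetry assumption on the competing surfaces. When the black hole interior is long enough and is entangled with the radiation, the global minimum has an island. Its edge lies outside the funnel horizon, and approaches the horizon as the radiation region recedes. Along a family of states with one and the same brane metric, the entropy of a large black hole's radiation grows linearly and then saturates at twice the Bekenstein-Hawking entropy, above a constant area-law term. The parameter of this Page curve labels states; we do not solve the time evolution.
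\end{abstract}

\section{Introduction}

The island rule \cite{Penington,AEMM} recovers the Page curve by counting a region near the black hole as part of the radiation. It is under best control when the matter is holographic. The black hole then lives on a brane, and the island is cut out by a classical Ryu-Takayanagi (RT) surface \cite{RT} in one more dimension \cite{AMMZ,AMM,AMS,Chen}. In the standard models the brane is AdS, the radiation is stored in a non-gravitating bath, and the graviton is massive \cite{GK}. Whether the mass is essential has been debated at length \cite{Geng1,Geng2,Antonini,Geng3}.

There is good evidence for islands with massless gravitons. General arguments and several examples are given in \cite{Antonini}. Asymptotically flat black holes have been treated in two dimensions \cite{Gautason}, and in an s-wave approximation in higher dimensions \cite{HIM}. Massless islands in wedge holography have been obtained by adding DGP terms \cite{Miao} or extra defect matter \cite{Kumar}. Evaporating funnels have been evolved at large dimension in \cite{ELSTW}, with a qualitative account of their Page curve. The branes in these last three works are AdS.

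The most direct doubly holographic setting for flat space is the critical brane of Randall and Sundrum (RSII) \cite{RSII}. Krishnan \cite{Krishnan} proposed that a black hole on this brane, interacting with deconfined plasma, is described by a black funnel \cite{HMR,SW}. He conjectured that an island appears just outside the place where the funnel meets the brane, and that it eventually dominates over a growing surface that crosses the bulk horizon. The braneworld funnel was assumed to exist, and the supporting calculation was a numerical integration in AdS$_3$ with no brane inserted. The known static RSII black holes \cite{FW} are numerical and are not funnels. To our knowledge, neither a funnel nor a dominant island has been constructed on an asymptotically flat RSII brane with propagating gravitons.

We construct both, for all $d\geq4$. The results are as follows.

\begin{itemize}
\item There are smooth, exact, time-symmetric RSII initial data whose brane is a two-sided asymptotically flat black hole, of any throat radius $r_h$ above the AdS length. The horizon on each side is a funnel. The Einstein-Rosen bridge can have arbitrarily large length $\ell$ at bounded mass. A further parameter $\tau$ changes how the plasma is entangled and leaves the brane metric untouched.
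\item The conjectured island surfaces exist. They end outside the funnel horizon, and we bound their distance from it (Proposition \ref{island}).
\item We find the global minimum of the RT area for every $\ell$ and $\tau$, with an explicit error bound on its value (Theorem \ref{page}). For a large black hole the result is
\begin{equation}\label{main}
S(R)=S_\partial+\min\{\,s\tau,\ s\ell,\ 2S_{BH}\,\}+o(S_{BH}).
\end{equation}
Here $S_\partial$ is the area-law term at the edge of the radiation region $R$, $s$ is the plasma entropy per unit length of bridge, and $S_{BH}$ is the Bekenstein-Hawking entropy of the throat. The third branch has an island.
\end{itemize}

Let us be clear about the scope. As in \cite{Krishnan}, we assume the RT prescription for a region of the brane \cite{Emparan,Takayanagi}, with the edge of $R$ held at a fixed sphere. This is the usual treatment of a weakly gravitating radiation region \cite{Dong,Antonini}. It differs from that of \cite{Geng1}, where the edge is also varied. Given this prescription, all our statements about areas are proved. As in \cite{AEH}, the Page curve is traced along a family of time-symmetric states. Thus $\tau$ imitates the stretching that time evolution produces \cite{HM}, but it is not a time coordinate. Finally, the bath in \cite{Krishnan} is homogeneous, which makes the brane a cosmology. Ours thins out with distance and has finite energy, so no comoving cut-off is needed.

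\section{Long Black Holes on the RSII Brane}

We set the AdS radius to one and write $k=d-2\geq2$. We keep one side of the brane, so that $G_d=kG_{d+1}$. In the $\mathbb Z_2$-doubled convention, areas and $1/G_d$ double together.

The junction condition at critical tension is $K_{ab}=\gamma_{ab}$, where $\gamma$ is the induced metric. Consider a slice of time symmetry orthogonal to the brane. The mixed components of the junction condition vanish by symmetry, and the time-time component fixes the acceleration of the brane. The remaining conditions on the spatial metric $g$ are
\begin{equation}\label{constraints}
R[g]=-(k+1)(k+2),\qquad\text{all principal curvatures of the brane equal }1,
\end{equation}
with the normal pointing out of the bulk. Time-symmetric RSII data have been found numerically in \cite{SS,TT}. The method of \cite{TT} also places a brane in a known bulk slice, but imposes only the trace of the second condition. We impose all of it.

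The idea is to use a bulk slice with a translation symmetry that only the brane breaks:
\begin{equation}\label{ansatz}
g=d\rho^2+A(\rho)^2dx^2+B(\rho)^2d\Omega_k^2,\qquad x\in\mathbb R .
\end{equation}

\paragraph{The outer region.} In the region that the brane visits, we take
\begin{equation}\label{outer}
g=\frac{dr^2}{f}+f\,dx^2+r^2d\Omega_k^2,\qquad f=r^2+V,\qquad V=1-\frac{a}{r^{k-1}}+\frac{q}{r^k}.
\end{equation}
The scalar curvature of such a metric is $k(k-1)/r^2-(r^kf)''/r^k$. This equals $-(k+1)(k+2)$ for all $a$ and $q$. (A Euclidean Reissner-Nordstr\"om metric was used as initial data in the same spirit in \cite{BH}.) We choose
\begin{equation}
a=(k-\nu)r_h^{k-1},\qquad q=(k-1-\nu)r_h^k,\qquad r_h\geq1,\quad 0<\nu\leq\tfrac12 .
\end{equation}
Then $V(r_h)=0$ and $r_hV'(r_h)=\nu$. Since $r^{k+1}V'=(k-1)ar-kq$ is increasing, $V$ increases from $0$ to $1$ on $r\geq r_h$.

\paragraph{The brane.} Let the brane be a curve $(r(\lambda),x(\lambda))$ times the sphere, with
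\begin{equation}\label{brane}
\ddot r=\tfrac12V'(r),\qquad \dot x=\frac rf,\qquad r(0)=r_h,\quad \dot r(0)=x(0)=0 .
\end{equation}
This is a Euclidean counterpart of the moving branes of \cite{Kraus}. It gives $\dot r^2=V$, so $\dot r^2/f+f\dot x^2=1$ and $\lambda$ is arclength. We keep the side of smaller $r$. The outward unit normal is $n=r\partial_r-(\dot r/f)\partial_x$.

The principal curvatures along the sphere are $n(r)/r=1$. For the remaining one, $K_{\lambda\lambda}$, note that the Hessian of $r$ in the $(r,x)$ plane is $f'/2$ times the metric. Hence
\begin{equation}
\ddot r=\tfrac12f'-K_{\lambda\lambda}\,n(r)=\tfrac12V'+r\,(1-K_{\lambda\lambda}),
\end{equation}
and $K_{\lambda\lambda}=1$. The second condition in \eqref{constraints} holds exactly.

Since $\dot x\sim1/|\lambda|$ at large $|\lambda|$, the coordinate $x$ runs over the whole real line. We use it to label the spheres of the brane. The induced metric is
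\begin{equation}
\gamma=\frac{dr^2}{V}+r^2d\Omega_k^2,\qquad R[\gamma]=\frac{kq}{r^{d}}>0 .
\end{equation}
For $d=4$ this is a spatial slice of the tidal-charge metric of \cite{DMPR}. It has two asymptotically flat ends, joined at a throat of radius $r_h$. Each has ADM mass $k\omega_ka/16\pi G_d$, where $\omega_k$ is the volume of the unit $k$-sphere. The effective energy density $R[\gamma]/16\pi G_d$ is positive and falls as $r^{-d}$, like that of a plasma with temperature proportional to $1/r$.

\paragraph{The bulk horizon.} The brane never enters $r<r_h$, so we may change the metric there. Define
\begin{equation}
P=AB^k,\qquad \theta=\frac{P'}{(k+1)P},\qquad \sigma=\frac{A'}A-\frac{B'}B,
\end{equation}
where primes now denote $d/d\rho$. Let $K$ be the second fundamental form of a level set of $\rho$, and $H$ its trace. Then $R[g]=k(k-1)/B^2-2H'-H^2-|K|^2$, with $H=(k+1)\theta$ and $|K|^2=(k+1)\theta^2+k\sigma^2/(k+1)$. The first condition in \eqref{constraints} becomes
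\begin{equation}\label{ode}
2\theta'=(k+2)(1-\theta^2)+\frac{k\kappa}{B^2}-\frac{k\sigma^2}{(k+1)^2},\qquad
\frac{B'}B=\theta-\frac{\sigma}{k+1},\qquad \kappa=\frac{k-1}{k+1}.
\end{equation}
The function $\sigma(\rho)$ is free. We multiply its value in \eqref{outer} by a smooth cut-off, equal to one for $r\geq r_h$ and falling to zero across a layer of proper thickness $\epsilon$ just inside $r_h$. We then integrate \eqref{ode} inward.

Below the layer is a core where $\sigma=0$ and $A/B$ is constant. There \eqref{ode} has the first integral
\begin{equation}\label{core}
B'^2=B^2\theta^2=B^2+\kappa-\frac{\mu}{B^k}.
\end{equation}
At $r=r_h$ we have $A=B=r_h$ and $\theta=1+\nu/(2(k+1)r_h^2)$. The right-hand sides of \eqref{ode} are bounded independently of $\epsilon$. So as $\epsilon\to0$,
\begin{equation}
\mu\to\mu_0=\frac{r_h^k}{k+1}\left(k-1-\nu-\frac{\nu^2}{4(k+1)r_h^2}\right)>0,
\end{equation}
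uniformly for $\nu\in[0,\frac12]$. We fix $\epsilon\leq1/r_h$, independent of $\nu$, so small that $\mu/\mu_0$ and $A/B$ in the core, and $\theta$, $B'/B$ and $A/B$ in the layer, all lie in $[\frac12,2]$.

In the core $B''=B+k\mu/(2B^{k+1})>0$. Going inward, $B'$ therefore vanishes after a finite distance, at the unique positive root $B_0$ of \eqref{core}. We place $\rho=0$ there. The solution extends smoothly as an even function of $\rho$, and $P'>0$ for all $\rho>0$. The surface $\rho=0$ is totally geodesic. It is the bulk horizon that describes the plasma. We write $P_0=P(0)$.

\paragraph{Purifying the plasma.} Consider the free isometric involution
\begin{equation}
\iota:(\rho,x,\Omega)\mapsto(-\rho,\ \tau-x,\ -\Omega),\qquad \tau\geq0 .
\end{equation}
Keep the region between the brane \eqref{brane} and its image, and divide by $\iota$, as for an AdS geon \cite{LM}. The result $M$ is a smooth, complete solution of \eqref{constraints}, whose only boundary is a single brane.\footnote{For even $d$, $M$ is not orientable. One may work instead on the double cover, which has two branes, taking a copy of $R$ on each. All areas below then double.}

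The plasma at $x$ is entangled, through the bulk horizon, with the plasma at $\tau-x$. For $\tau=0$ the left is paired with the right, as in a thermofield double. As $\tau$ grows, plasma in the bridge is paired with plasma farther and farther outside, like Hawking quanta and their partners. The geometry on the brane's side of the bulk horizon does not depend on $\tau$ at all.

\section{The Geometry of the Funnel}

Let $y=\int_0^\rho d\rho/A$. This coordinate has a finite range $|y|<\beta/2$, which defines $\beta$. It is the thermal length of the plasma, measured in $x$. A spherically symmetric hypersurface is a curve in the $(x,y)$ plane, and its area is $\omega_k$ times its length in the metric
\begin{equation}\label{optical}
dl^2=P(y)^2\,(dx^2+dy^2).
\end{equation}
From now on, ``length'' and ``geodesic'' refer to this metric. A curve of length $l$ contributes an entropy $\N l$, where $\N=\omega_k/4G_{d+1}=k\omega_k/4G_d$.

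The double cover of $M$ reduces to a strip $N$. Its upper edge is the brane $y=y_b(x)$, and its lower edge is the image of the brane under $\iota$, which acts as a rotation by $\pi$. On the brane define
\begin{equation}
\Pi(x)=r^k\dot r=\mathrm{sign}(x)\,r^k\sqrt V .
\end{equation}
This function is odd and increases strictly from $-\infty$ to $\infty$. From \eqref{outer} and \eqref{brane},
\begin{equation}\label{slope}
y_b'(x)=\frac{\Pi}{r^{k+1}},\qquad P^2=r^{2k+2}+\Pi^2,\qquad r^{k+1}>\max\{P_0,|\Pi|\}
\end{equation}
on the brane. The inequality holds because $P=r_h^{k+1}$ at the throat, $r\geq1$ and $V<1$. We will use three facts.

\begin{itemize}
\item[(a)] The brane has positive mean curvature, so the edges of $N$ are strictly convex in the metric \eqref{optical}. Also $N$ is complete. Hence shortest curves between boundary points exist, and they are geodesics that touch the boundary only at their ends.

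\item[(b)] Along a geodesic, $p=P\,dx/\sqrt{dx^2+dy^2}$ is constant, and $|dy/dx|=\sqrt{P^2-p^2}/|p|$. By \eqref{slope}, a geodesic is steeper than the brane wherever $|p|<r^{k+1}$. It can then enter $N$ through the upper edge only while descending, and leave through it only while ascending. If $|p|\leq P_0$, this applies at every point of the brane, and $y$ is monotonic along the geodesic. Such a geodesic cannot have both ends on the upper edge.

\item[(c)] Let a geodesic descend from the brane at $x$, with constant $p$. Write $p=P\sin\alpha$ and $\Pi=P\sin\alpha_b$, with angles in $(-\frac\pi2,\frac\pi2)$. Its Euclidean direction is $(\sin\alpha,-\cos\alpha)$, and that of the brane is $(\cos\alpha_b,\sin\alpha_b)$. Sliding the endpoint towards larger $x$ changes the length at the rate $P\sin(\alpha_b-\alpha)$, which has the sign of $\Pi(x)-p$. The geodesic is orthogonal to the brane exactly when
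\begin{equation}\label{orth}
p=\Pi(x).
\end{equation}
\end{itemize}

We can now identify the funnel. Define $x_F>0$ by
\begin{equation}
\Pi(x_F)=P_0 ,
\end{equation}
and let $r_F$ be the corresponding radius. The geodesic with $p=P_0$ leaves the brane orthogonally at $x_F$ and descends. Since $P^2-P_0^2=O(y^2)$, it approaches $y=0$ only as $x\to\infty$. It is a minimal surface in a time-symmetric slice, so it is marginally trapped. It has a neck attached to the brane and a shoulder asymptotic to the bulk horizon, and it encloses one asymptotic end of the brane. This is the \emph{funnel horizon}. Its mirror image starts at $-x_F$.

We call $|x|<x_F$ the bridge. Its length in $x$ is
\begin{equation}
\ell=2x_F=2\int_{r_h}^{r_F}\frac{r\,dr}{f\sqrt V}.
\end{equation}
As $\nu\to0$ at fixed $r_h$, the mass and $P_0$ have positive limits, and $r_F$ has a limit above $r_h$. Meanwhile $V$ develops a double zero at $r_h$. Hence $\ell\to\infty$.

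Along a geodesic with $p=P_0$ we have $dl=P_0|dx|+\sqrt{P^2-P_0^2}\,|dy|$. This suggests defining
\begin{equation}
J_p(y)=\int_0^y\sqrt{(P^2-p^2)_+}\;dy,\qquad j(x)=J_{P_0}(y_b(x)),\qquad \Sigma=j(x_F).
\end{equation}
Thus $\omega_k\Sigma$ is the area of the funnel minus that of the bulk horizon beneath it. It stays bounded as $\nu\to0$, so
\begin{equation}\label{long}
P_0x_F-\Sigma\to\infty\qquad\text{as }\nu\to0 .
\end{equation}
The bridge can hold arbitrarily more plasma entropy than its two mouths account for.

The function $j$ is even and increases with $|x|$. From \eqref{slope},
\begin{equation}
j'(x)^2-P_0^2=\frac{P^2\,(\Pi^2-P_0^2)}{r^{2k+2}} .
\end{equation}
So $|j'|<P_0$ inside the bridge and $|j'|>P_0$ outside it. It follows that
\begin{equation}\label{W}
W(u):=\min_x\big[\,j(x)+P_0|x-u|\,\big]=
\begin{cases} j(u), & |u|\leq x_F,\\ \Sigma+P_0(|u|-x_F), & |u|\geq x_F,\end{cases}
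\end{equation}
and that the minimum is attained at the point of $[-x_F,x_F]$ nearest to $u$. The function $W$ is even, increases with $|u|$, and is $P_0$-Lipschitz.

\section{Islands Outside the Funnel}

There are two ways to join brane points $x$ and $x'$. A \emph{direct} curve in $N$ has both ends on the upper edge. A \emph{crossing} curve runs from $x$ on the upper edge to the image of $x'$ on the lower edge. Let $D(x,x')$ and $C(x,x')$ be the least lengths of each kind. Both are controlled by the Cauchy-Schwarz inequality
\begin{equation}\label{CS}
dl\geq p\,|dx|+\sqrt{P^2-p^2}\;|dy|\qquad(0\leq p\leq P).
\end{equation}

\begin{lemma}\label{dist}
For all $x$ and $x'$,
\begin{equation}\label{cross}
0\leq C(x,x')-j(x)-j(x')-P_0|\tau-x-x'|\leq P_0\beta .
\end{equation}
If $\Delta=x'-x>\beta$, then
\begin{equation}\label{direct}
-\frac{P_0\beta^2}{\Delta}\leq D(x,x')-j(x)-j(x')-P_0\Delta<0 .
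\end{equation}
A shortest direct curve from $x$ to $x'$ stays in $y>0$, and its constant satisfies
\begin{equation}\label{pbound}
1<\frac p{P_0}<\frac{\Delta^2+\beta^2}{\Delta^2-\beta^2}.
\end{equation}
\end{lemma}

\begin{proof}
The ends of a crossing curve are separated horizontally by $|\tau-x-x'|$. So \eqref{CS} with $p=P_0$ gives the lower bound in \eqref{cross}. For the upper bound, go vertically to $y=0$, along $y=0$, and vertically to the other end. Use $P\leq\sqrt{P^2-P_0^2}+P_0$ on the vertical parts, whose total height is less than $\beta$.

For the upper bound in \eqref{direct}, send a descending geodesic with $|p|=P_0$ from each point towards the other. By (b) both stay in $N$. Each passes below the starting point of the other, so they meet, at some height $y_c>0$. The resulting broken curve has length $P_0\Delta+j(x)+j(x')-2J_{P_0}(y_c)$.

Now take a shortest direct curve, and let $\bar p\geq P_0$ be the minimum of $P$ along it. By \eqref{CS} its length is at least $\bar p\Delta+J_{\bar p}(y_b(x))+J_{\bar p}(y_b(x'))$. The integrands of $J_{P_0}$ and $J_{\bar p}$ differ by at most $\sqrt{\bar p^2-P_0^2}$, and $y_b<\beta/2$. Therefore
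\begin{equation}\label{key}
0>D(x,x')-j(x)-j(x')-P_0\Delta\geq(\bar p-P_0)\Delta-\beta\sqrt{\bar p^2-P_0^2}.
\end{equation}
The minimum of the last expression over $\bar p$ is $-P_0(\Delta-\sqrt{\Delta^2-\beta^2})\geq-P_0\beta^2/\Delta$. This proves \eqref{direct}.

The last expression in \eqref{key} is negative. So $\bar p>P_0$, which means that the curve avoids $y=0$, and $(\bar p-P_0)\Delta^2<(\bar p+P_0)\beta^2$. Finally $p\leq\bar p$ by the definition of $p$, and $p>P_0$ by (b). This proves \eqref{pbound}.
\end{proof}

We take the radiation region to be $R=\{|x|\geq x_0\}$, the exterior of a sphere in each asymptotic end. On a gravitating brane one must forbid the island from touching $R$. Otherwise it fills the whole complement of $R$, and the area is trivially zero. We therefore confine the island to
\begin{equation}\label{collar}
T=\{|x|\leq x_1\},\qquad x_*\leq x_1\leq x_0-2\beta,\qquad\text{where }\Pi(x_*)=2P_0 .
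\end{equation}
The collar between $T$ and $R$ need only be two thermal lengths wide. The minimizing surfaces will not touch it, and will not depend on $x_1$.

\begin{proposition}\label{island}
A shortest direct curve from $T$ to $x_0$ is a geodesic that meets the brane orthogonally, at a point $x_I$ with $x_F<x_I<x_*$. Writing $\Delta=x_0-x_I$,
\begin{equation}\label{location}
1<\frac{\Pi(x_I)}{\Pi(x_F)}<\frac{\Delta^2+\beta^2}{\Delta^2-\beta^2}.
\end{equation}
In particular $x_I\to x_F$ as $x_0\to\infty$. Its length $D_I$ is independent of $\tau$, and
\begin{equation}\label{DI}
-\frac{P_0\beta^2}{x_0-x_1}\leq D_I-j(x_0)-W(x_0)<0 .
\end{equation}
A shortest crossing curve from $T$ to $\pm x_0$ also meets the brane orthogonally at its free end, which lies in $|x|\leq x_F$.
\end{proposition}

\begin{proof}
A shortest curve exists because $T$ is compact. In the direct case $\Delta\geq2\beta$, so $p<\frac53P_0$ by \eqref{pbound}. In the crossing case $|p|\leq P_0$, because the curve reaches $y=0$. At the ends of $T$ we have $|\Pi|\geq2P_0>|p|$. By (b) and (c), a curve ending there can be shortened by sliding its end into $T$. So the free end is interior to $T$, and \eqref{orth} holds.

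For a crossing curve this gives $|\Pi|\leq P_0$. For a direct curve, \eqref{pbound} becomes \eqref{location}, and $P_0<\Pi(x_I)<2P_0$. Since $\Delta>x_0-x_*$, we get $x_I\to x_F$ as $x_0\to\infty$. The curve stays in $y>0$, where nothing depends on $\tau$. Minimizing \eqref{direct} over $x\in T$ and using \eqref{W} gives \eqref{DI}.
\end{proof}

The direct curve is the ``second'' extremal surface of \cite{Krishnan}, and it ends where that paper conjectured. It is given by quadratures. With $p=\Pi(x_I)$ and $P(y_p)=p$,
\begin{equation}
x_0-x_I=\left(\int_{y_p}^{y_b(x_I)}+\int_{y_p}^{y_b(x_0)}\right)\frac{p\,dy}{\sqrt{P^2-p^2}},
\end{equation}
and $D_I=p\,(x_0-x_I)+J_p(y_b(x_I))+J_p(y_b(x_0))$.

The ``first'' surface, of Hartman-Maldacena type \cite{HM}, is the crossing curve between the two anchors. Its length is
\begin{equation}
C(x_0,-x_0)=p\tau+2J_p(y_b(x_0)),\qquad \tau=2\int_0^{y_b(x_0)}\frac{p\,dy}{\sqrt{P^2-p^2}} .
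\end{equation}
Indeed, the second equation has a unique solution $p\in[0,P_0)$ for each $\tau$. The corresponding geodesic stays in $N$ by (b) and saturates \eqref{CS}. Its length grows with $\tau$ at the rate $p$, which tends to $P_0$.

\section{The Page Transition}

It remains to decide which surface wins, and to exclude all other competitors. Call a bounded region $\D\subset M$ of finite perimeter \emph{admissible} if its trace on the brane contains the collar $x_1<|x|<x_0$ and avoids $R$. It is a candidate entanglement wedge for the complement of $R$, and it need not have any symmetry. The part of $T$ that it leaves uncovered is the island. The entropy is
\begin{equation}
S(R)=\frac1{4G_{d+1}}\inf_{\D}\ \mathrm{Area}(\partial\D\setminus\text{brane}).
\end{equation}

\begin{theorem}\label{page}
Let $d\geq4$, $r_h\geq1$, $0<\nu\leq\frac12$ and $\tau\geq0$, and assume \eqref{collar}. Put $\bar\tau=\min\{\tau,2x_0\}$ and
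\begin{equation}
F_0=P_0\bar\tau,\qquad F_I=W(x_0)+W(\bar\tau-x_0).
\end{equation}
The infimum is attained by a smooth minimal hypersurface whose free boundary, if any, is orthogonal to the brane. It does not depend on $x_1$, and
\begin{equation}\label{formula}
\left|\,\frac{S(R)}{\N}-2j(x_0)-\min\{F_0,F_I\}\,\right|\leq P_0\beta .
\end{equation}
If $F_0<F_I-2P_0\beta$, the minimum is attained with no island. If $F_0>F_I+2P_0\beta$, every minimizer has an island.

If $\tau\geq2x_0$ and $P_0x_F-\Sigma>P_0\beta$, the minimum is attained by the surface of Proposition \ref{island} together with its mirror image. The island is then $|x|<x_I$, and $S(R)=2\N D_I$ exactly.
\end{theorem}

By \eqref{long}, the condition $P_0x_F-\Sigma>P_0\beta$ holds for every $d$ and $r_h$ once $\nu$ is small enough.

\begin{proof}
Let $Q=N/\iota$, with the distance induced by \eqref{optical}. Topologically $Q$ is a half-plane bounded by the brane, and it has one cone point of angle $\pi$. Let $e_\pm$ be the brane points $\pm x_0$, and put
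\begin{equation}
d_0=\mathrm{dist}(e_-,e_+),\qquad d_\pm=\mathrm{dist}(e_\pm,T).
\end{equation}
We first show that
\begin{equation}\label{exact}
S(R)=\N\min\{d_0,\ d_++d_-\}.
\end{equation}

\emph{Lower bound.} We use a calibration, or equivalently a flow of bit threads \cite{FH}. Define on $Q$
\begin{equation}
\phi(z)=\min\{\mathrm{dist}(z,e_-),\ d_-+\mathrm{dist}(z,T)\}.
\end{equation}
This function is 1-Lipschitz. It equals $0$ at $e_-$, the constant $d_-$ on $T$, and $\min\{d_0,d_++d_-\}$ at $e_+$.

Lift $\phi$ to the double cover of $M$, and consider the closed form $d\phi\wedge\mathrm{vol}_{S^k}$. Its norm is $B^{-k}|d\phi|_g\leq1$, because \eqref{optical} is $B^{2k}$ times the metric $g$ on the $(x,y)$ plane. Apply Stokes' theorem to the lift of an admissible $\D$. (To justify this, approximate $\phi$ uniformly by smooth functions whose Lipschitz constants tend to one.) The form pulls back to zero on $T$, whatever the shape of the island. So only the collar contributes on the brane, and each of the two copies of the brane gives $\omega_k(\phi(e_+)-\phi(e_-))$. The flux through the rest of the boundary is at most its area, which is twice the area in $M$. Hence
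\begin{equation}
\mathrm{Area}(\partial\D\setminus\text{brane})\geq\omega_k\min\{d_0,\ d_++d_-\}.
\end{equation}
If $\D$ has no island, the same argument with $\phi=\mathrm{dist}(\cdot,e_-)$ gives the lower bound $\omega_kd_0$.

\emph{Attainment.} Shortest curves in $Q$ are simple and avoid the cone point. By (a) they define smooth embedded minimal hypersurfaces in $M$. A shortest curve from $e_-$ to $e_+$ cuts off an admissible region with no island.

Suppose instead that $d_++d_-<d_0$. Shortest curves from $e_+$ and $e_-$ to $T$ are then disjoint, since otherwise they would join $e_-$ to $e_+$ with length at most $d_++d_-$. Being disjoint arcs in a half-plane, they end at points $t_-<t_+$ of $T$. They cut off an admissible region with island $t_-<x<t_+$. By Proposition \ref{island}, the free ends are orthogonal to the brane and lie in $|x|<x_*$. For the same reason $d_\pm$ do not depend on $x_1$. This proves \eqref{exact}. It also shows that every minimizer has an island when $d_++d_-<d_0$.

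\emph{Evaluation.} Each distance in $Q$ is the smaller of a direct and a crossing length. By \eqref{cross} and \eqref{W}, the least crossing length from $e_\pm$ to $T$ exceeds $j(x_0)+W(\tau\mp x_0)$ by an amount in $[0,P_0\beta]$. We also have $W(\tau+x_0)\geq W(x_0)$ and $\min\{W(x_0),W(\tau-x_0)\}=W(\bar\tau-x_0)$. Combining these with Lemma \ref{dist}, \eqref{DI} and $x_0-x_1\geq2\beta$ gives
\begin{align}
d_0-2j(x_0)-P_0\bar\tau&\in[-\tfrac12P_0\beta,\ P_0\beta],\nonumber\\
d_--j(x_0)-W(x_0)&\in[-\tfrac12P_0\beta,\ 0],\\
d_+-j(x_0)-W(\bar\tau-x_0)&\in[-\tfrac12P_0\beta,\ P_0\beta].\nonumber
\end{align}
These imply \eqref{formula} and the two criteria that follow it.

Finally let $\tau\geq2x_0$. Every crossing curve from $e_\pm$ to $T$ has length at least $j(x_0)+W(x_0)>D_I$, so $d_\pm=D_I$. Moreover $F_0-F_I=2(P_0x_F-\Sigma)$. This proves the last statement.
\end{proof}

Because $W$ is $P_0$-Lipschitz, $F_0-F_I$ is nondecreasing in $\tau$. It starts at $-2W(x_0)$ and ends at $2(P_0x_F-\Sigma)$. For a long bridge it therefore changes sign once, and this is the Page transition. Without islands, the entropy would grow without bound as $\tau$ and $\ell$ increase, although the mass stays bounded. With islands, it never exceeds the area-law term by more than $2\N W(x_0)$. This is the entropy of the two funnel horizons, plus that of the plasma between them and $R$.

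\paragraph{Large black holes.} Gravity on the brane is close to Einstein gravity when $r_h\gg1$, so this is the case of most interest. Let $R$ be the region $r\geq3r_h$ and $T$ the region $r\leq2r_h$. We now derive \eqref{main} as $r_h\to\infty$. All estimates are uniform in $\nu$ and $\tau$, and $\asymp$ means equality up to constants depending only on $d$.

\begin{itemize}
\item Since $\mu\asymp r_h^k$, we have $B_0\asymp r_h^{k/(k+2)}$ and $P_0\asymp r_h^{k(k+1)/(k+2)}$. With $v=B_0/B$, equation \eqref{core} reads
\begin{equation}
\theta^2=1-v^{k+2}+\kappa B_0^{-2}(v^2-v^{k+2})\geq1-v^{k+2}.
\end{equation}
Using $d\rho=dB/(B\theta)$ in the core and $dy=dr/f$ outside, we get $\beta=O(1/B_0)$. Hence $P_0\beta=o(r_h^k)$.

\item The core contributes $\int B^{k-1}\theta^{-1}\sqrt{1-v^{2k+2}}\,dB$ to $j(0)$. The factor multiplying $B^{k-1}$ is at most $\sqrt2$ and tends to one as $v\to0$, while $B_0/r_h\to0$. The layer contributes $O(\epsilon r_h^k)$. So $j(0)=r_h^k/k+o(r_h^k)$.

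\item As a function of $r/r_h$, $V$ increases with $\nu$. Hence on $[r_h,3r_h]$ it lies between constant multiples of $(r/r_h-1)^2$ and $r/r_h-1$. Since $V(r_F)=P_0^2/r_F^{2k}$, the ratio $r_F/r_h$ tends to one, but no faster than a power of $r_h$. It follows that $\Sigma-j(0)\leq(r_F^k-r_h^k)/k=o(r_h^k)$, and that
\begin{equation}
x_0-x_F\leq\int_{r_F}^{3r_h}\frac{dr}{r\sqrt V}=O(\log r_h).
\end{equation}
Hence $P_0(x_0-x_F)=o(r_h^k)$.

\item Condition \eqref{collar} holds for large $r_h$, because $\Pi(x_1)\asymp r_h^k\gg P_0$ and $x_0-x_1\geq\frac12\log\frac32\gg\beta$.
\end{itemize}

Therefore $W(u)=r_h^k/k+o(r_h^k)$ for all $|u|\leq x_0$, and $2P_0x_0=P_0\ell+o(r_h^k)$. Put
\begin{equation}
S_\partial=2\N j(x_0),\qquad s=\N P_0,\qquad S_{BH}=\frac{\N r_h^k}{k}=\frac{\omega_kr_h^k}{4G_d}.
\end{equation}
Then \eqref{formula} becomes \eqref{main}. For a long bridge, the entropy rises linearly in $\tau$ up to $\tau\simeq2S_{BH}/s$, and is constant afterwards to leading order. The brane metric is exactly the same along the whole curve.

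\section{Conclusion}

We have constructed funnels on the critical RSII brane and found the globally minimal RT surface of their radiation. Two observations made this possible. A bulk slice with a translation symmetry admits an exactly umbilic, asymptotically flat brane. The same symmetry makes the minimal surfaces integrable, and lets us shift the entanglement of the plasma without changing the brane. For these states, the geometric picture proposed in \cite{Krishnan} holds in every $d\geq4$. There is a funnel, there is an island just outside it, and the island takes over from a growing surface that crosses the bulk horizon. No DGP term, extra matter or non-gravitating region is required.

The dynamics remains open. Our data satisfy the constraints and the junction conditions \eqref{constraints}, which is the setting in which the time-symmetric RT formula is applied. We have not imposed the higher-order compatibility conditions needed for an infinitely smooth evolution at the brane, and we prove nothing about that evolution. In particular, we do not claim that the funnels are in equilibrium, or that a young black hole evolves into these states. Nor do we settle the cosmological version of the proposal in \cite{Krishnan}. Since the data are explicit, they offer a starting point for a numerical study of how the island moves in real time.

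\end{document}
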